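\documentclass{llncs}

\usepackage{amssymb,amsmath}

\def\bydef{:=}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\C{\mathcal{C}}
\def\N{\mathcal{N}}
\def\X{\mathcal{X}}
\def\R{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\eps{\varepsilon}

\newcommand{\e}[1]{\mathbb{E}\left[#1 \right]}
\newcommand{\ee}[2]{\mathbb{E}_{#1}\left[#2 \right]}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\tr}{tr}

\title{The Complexity of Maxima of Linear Functions and Generalization Bounds
for Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\begin{abstract}
We show that the worst-case Rademacher complexity of maxima of $k$ bounded
linear functions on a Hilbert space is of the exact order $\sqrt{k\log k/n}$.
The upper bound contains no logarithm of the sample size and allows arbitrary
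offsets. It gives the sharp rate of uniform convergence for $k$-means
clustering and an improved bound for multiclass support vector machines.
We also prove that no learning rule for $k$-means has excess risk of order
$\sqrt{k/n}$. The minimax risk is at least of order
$\sqrt{k\log k/(n\log\log k)}$, which matches the best upper bound up to the
iterated logarithm.
\end{abstract}

\section{Introduction}
Maxima of $k$ linear functions, that is, support functions of convex hulls of
$k$ points, are the loss functions of $k$-means clustering and of multiclass
linear classification. In a Hilbert space their complexity depends only on $k$
and on the sample size $n$, and the form of this dependence has been studied
for a long time. For the excess risk of $k$-means, Bartlett, Linder and Lugosi
\cite{bll} proved a lower bound of order $\sqrt{k/n}$, and Biau, Devroye and
Lugosi \cite{bdl} an upper bound of order $k/\sqrt n$. Bounds of order
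$\sqrt{k/n}$ times powers of logarithms, including $\log n$, came later
\cite{fmn,fr,ac}, as did similar bounds for classification \cite{ldzk}.
Cohen-Addad, Lattanzi and Schwiegelshohn \cite{cls} then obtained the rate
$\sqrt{k\log k/n}$ for the excess risk of $k$-means.

To our knowledge, two questions have remained open. The first is the exact
order of the Rademacher complexity of the whole class of maxima. The second is
whether $k$-means can be learned at the rate $\sqrt{k/n}$. Bounds on the
fat-shattering dimension \cite{ak} do not answer the first, because the
resulting entropy integral diverges logarithmically. The factor $\log k$ is
known to be necessary in the VC dimension of unions of $k$ halfspaces
\cite{cmk}, but that result provides no margin, and so answers neither
question.

In this paper we determine the Rademacher complexity up to absolute constants.
We start from the idea used by Bousquet, Koltchinskii and Panchenko \cite{bkp}
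to bound the continuity modulus on a convex hull: an orthogonal projection cuts
the index set into a finite-dimensional part, which is paid for by its
dimension alone, and a small remainder. A support function is not linear in the
vertices, and one projection is not enough. We apply the splitting at every
scale, first to reduce the problem to about $\log k$ scales, and then to
approximate each linear function where it competes for the maximum.

We also answer the second question, in the negative, using codes with
exponentially many words of minimum weight \cite{abv}. Here a factor
$\sqrt{\log\log k}$ remains between the lower and the upper bound.

\section{Gaussian Complexity of Maxima}\label{sec:main}
Let $\H$ be a real Hilbert space, let $x_1,\ldots,x_n\in\H$, and let $h_{ij}$,
$i\leq n$, $j\leq k$, be real numbers, called offsets. For
$c=(c_1,\ldots,c_k)\in\H^k$ we put $\norm{c}^2=\sum_j\norm{c_j}^2$ and
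\[
F(c)\bydef\Big(\max_{j\leq k}\,(h_{ij}+\inner{c_j,x_i})\Big)_{i\leq n}\in\R^n\,,
\qquad T\bydef\sum_{i=1}^n\norm{x_i}^2\,.
\]
We write $W(f)=\sum_i g_if_i$, with independent standard normal $g_i$, for the
isonormal process on $\R^n$, and $B(f,\delta)$ for a closed Euclidean ball.
The letter $K$ denotes positive absolute constants, which may change from line
to line. In this section we may assume that $\H$ is finite-dimensional, by
projecting the $c_j$ on the span of the $x_i$.

\subsection{Main Result}
\begin{theorem}\label{th:main}
For all $k$, $n$ and $R>0$, and for all points and offsets,
\[
\e{\sup_{\norm{c}\leq R}W(F(c))}\leq KR\sqrt{T\log(2k)}\,.
\]
\end{theorem}

The proof uses three lemmas. The first is the splitting of \cite{bkp}, with
principal subspaces in place of the span of a net. Its second part is the
classical entropy bound for ellipsoids (see \cite{tal}).

Let $S$ be a positive semidefinite operator on a finite-dimensional Hilbert
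space $E$, with eigenvalues $\lambda_1\geq\lambda_2\geq\ldots$, padded with
zeros. For $t\geq0$ let $\Pi_t$ be the projection on the span of the
eigenvectors numbered $2^t,\ldots,2^{t+1}-1$, and put
\[
\sigma_t=\sqrt{\lambda_{2^t}}\,,\qquad
e_s(S)=\sum_{t\leq s}2^{t-s}\sigma_t\,.
\]
Then $\sum_t2^t\sigma_t^2\leq2\tr S$, and $e_s(S)$ is non-decreasing in $S$.
Operators on $E$ act on $E^k$ coordinatewise. For $v\in E^k$ we set
\[
|v|_S^2=\sum_j\inner{Sv_j,v_j}\,,\qquad
a_t(v)=\max(\norm{\Pi_tv},2^{-t})\,.
\]
We have $|\Pi_tv|_S\leq\sigma_t\norm{\Pi_tv}$, and $\sum_ta_t(v)^2\leq3$ when
$\norm{v}\leq1$.

\begin{lemma}\label{le:split}
(i) For integers $0\leq r\leq s$ there is a set $\N\subset E^k$ with
$\log|\N|\leq Kk2^r(s-r+1)$ such that every $v$ in the unit ball of $E^k$
satisfies
\[
\min_{\hat v\in\N}\Big|\sum_{t<r}\Pi_tv-\hat v\Big|_S
\leq\sum_{t<r}2^{t-s}\sigma_ta_t(v)\,.
\]
(ii) The unit ball of $E$ has an $e_s(S)$-net for $|\cdot|_S$ with at most
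$\exp(K2^s)$ points, and $\sum_s2^se_s(S)^2\leq K\tr S$.
\end{lemma}
\begin{proof}
The range of $\Pi_t$ in $E^k$ has dimension at most $k2^t$. For each
$\rho\in\{1,1/2,\ldots,2^{-t}\}$, its ball of radius $\rho$ has a
$2^{t-s-1}\rho$-net for $\norm{\cdot}$ with at most $(1+2^{s-t+2})^{k2^t}$
points. We approximate $\Pi_tv$ in the net for which
$a_t(v)\leq\rho<2a_t(v)$, and add these approximations over $t<r$. The
logarithm of the number of possible sums is at most
$\sum_{t<r}(k2^t(s-t+3)+\log(t+1))$. This proves (i).

For (ii), take $k=1$ and $r=s$, and note that the remainder
$\sum_{t\geq s}\Pi_tv$ has seminorm at most $\sigma_s$. The sequence
$2^{s/2}e_s(S)$ is the convolution of $2^{t/2}\sigma_t$ with the summable
sequence $2^{-t/2}$, which gives the last assertion.\qed
\end{proof}

The second lemma is a form of Fernique's majorizing measure bound.
\begin{lemma}\label{le:mm}
Let $\F\subset\R^n$ be compact with diameter $D$, let $A\geq1$, and let
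$\nu_s$, $s\geq0$, be probability measures on $\R^n$. If
$\nu_s(B(f,\delta_s(f)))\geq\exp(-A2^s)$ for all $f\in\F$ and all $s$, then
\[
\e{\sup_{f\in\F}W(f)}\leq
K\sqrt A\,\Big(D+\sup_{f\in\F}\sum_s2^{s/2}\delta_s(f)\Big)\,.
\]
\end{lemma}
\begin{proof}
For any probability measure $\nu$ on $\F$, the left-hand side is at most
\[
K\sup_{f\in\F}\int_0^D\log^{1/2}\frac1{\nu(B(f,u))}\,du
\]
(see \cite{lt91}, Theorem 11.18). The same holds for $\nu$ on $\R^n$, since
moving the mass to nearest points of $\F$ at most doubles the radii. Take
$\nu=\sum_s2^{-s-1}\nu_s$. By considering the first $s$ with
$\delta_s(f)\leq u$, we see that the integrand is at most
$K\sqrt A\,(1+\sum_s2^{s/2}1\{u<\delta_s(f)\})$.\qed
\end{proof}

The third lemma, proved in Section \ref{sec:window}, treats $J$ consecutive
scales, where
\[
J\bydef2\lceil\log_2k\rceil+4\,.
\]
Note that $kJ\leq2^J$ and $J\leq K\log(2k)$.
\begin{lemma}\label{le:window}
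For all points and offsets, all $R>0$ and all integers $s_0\geq0$, there are
probability measures $\nu_s$ on $\R^n$, $s_0\leq s<s_0+J$, with the following
property. For every $c$ with $\norm c\leq R$ there are numbers $\delta_s$ such
that
\[
\nu_s(B(F(c),\delta_s))\geq\exp(-K2^s)\quad\mbox{and}\quad
\sum_{s=s_0}^{s_0+J-1}2^{s/2}\delta_s\leq KR\sqrt{TJ}\,.
\]
\end{lemma}

\noindent{\em Proof of Theorem \ref{th:main}.}
By homogeneity we may assume $R=T=1$. Let $S=\sum_ix_i\otimes x_i$. Then
$\tr S=1$ and
\begin{equation}\label{lip}
\norm{F(c)-F(c')}\leq|c-c'|_S\leq\norm{c-c'}\,.
\end{equation}
For $b\geq0$, let $P_b$ be the sum of the $\Pi_t$ with $(b-1)J\leq t<(b+1)J$,
and let $T_b=\sum_i\norm{P_bx_i}^2$. Each $t$ is used twice, so
$\sum_bT_b\leq2$. Put $\N_0=\{0\}$. For $b\geq1$ let $\N_b$ be given by Lemma
\ref{le:split}(i) with $r=(b-1)J$ and $s=(b+1)J$. Then
\[
\log|\N_b|\leq KkJ2^{(b-1)J}\leq K2^{bJ}\,.
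\]
For each $\hat c\in\N_b$ and each $\rho\in\{1,1/2,\ldots,2^{-b}\}$, apply Lemma
\ref{le:window} to the points $P_bx_i$, the offsets
$h_{ij}+\inner{\hat c_j,x_i}$, the radius $\rho$ and $s_0=bJ$. For
$bJ\leq s<(b+1)J$, let $\nu_s$ be the average of the resulting measures over
$(\hat c,\rho)$. This average has at most $\exp(K2^s)$ terms.

Fix $c$ in the unit ball. Let $\hat c\in\N_b$ be its approximation from Lemma
\ref{le:split}(i), and let $\rho_b$ be the smallest allowed radius with
$\rho_b\geq\norm{P_bc}$. Then $\sum_b\rho_b^2\leq K$. Lemma \ref{le:window},
used at the vector $P_bc$, gives balls around $F(\hat c+P_bc)$ of
$\nu_s$-measure at least $\exp(-K2^s)$, whose radii satisfy
\[
\sum_{s\geq0}2^{s/2}\delta_s\leq K\sqrt J\sum_b\rho_b\sqrt{T_b}\leq K\sqrt J\,.
\]
By (\ref{lip}), for $bJ\leq s<(b+1)J$,
\[
\norm{F(c)-F(\hat c+P_bc)}\leq
\delta_s'\bydef\sum_t\min(1,2^{t-s})\,\sigma_ta_t(c)\,.
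\]
By the Cauchy--Schwarz inequality,
\[
\sum_s2^{s/2}\delta_s'\leq K\sum_t2^{t/2}\sigma_ta_t(c)\leq K\,.
\]
Lemma \ref{le:mm}, with the radii $\delta_s+\delta_s'$ and with $D\leq2$, gives
the result.\qed

\subsection{A Window of Scales}\label{sec:window}
To prove Lemma \ref{le:window} we locate the competing indices with the
perceptron algorithm \cite{nov}. A single potential pays for all the scales;
related devices appear in \cite{vh,bik}. A random ordering, as in randomized
geometric algorithms \cite{cs}, keeps the set of competitors small.

\medskip
\noindent{\em Proof of Lemma \ref{le:window}.}
Coordinates with $x_i=0$ do not depend on $c$ and can be discarded, and we may
assume $R=T=1$. Put
\[
\mu(i)=\norm{x_i}^2\,,\qquad \xi_i=\frac{x_i}{\norm{x_i}}\,,\qquad
y_j(i)=\frac{h_{ij}}{\norm{x_i}}+\inner{c_j,\xi_i}\,.
\]
Dividing the $i$-th coordinate by $\norm{x_i}$ identifies $\R^n$ isometrically
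with $L_2(\mu)$, and $F(c)$ with $f=\max_jy_j$. Set
\[
r_1=s_0+J\,,\qquad \eps_r^2=J2^{-r}\,,\qquad \theta=\frac1{k(J+1)}\,.
\]
We fix $c$ and describe $f$ by a random message. The bounds of Steps 2--4 hold
for every realization of the message. The measures $\nu_s$ are defined in
Step~5.

\smallskip
{\em Step 1: ordering.}
For a permutation $\pi$ of $\{1,\ldots,k\}$ let $u_j=(\pi(j)/k)^{1/4}$. Call
$j$ a {\em leader} at $i$ if $y_j(i)>y_l(i)$ for all $l$ with $u_l\leq u_j/3$,
that is, with $\pi(l)\leq\pi(j)/81$. For uniform $\pi$, the index in position
$m$ is a leader with probability at most $81/m$, by exchangeability. Since
$\sum_{m\leq k}m^{-1/2}\leq2\sqrt k$, the left-hand sides of
\begin{equation}\label{order}
\int\sum_{j\ \mathrm{leader\ at}\ i}u_j^2\,d\mu(i)\leq648\,,\qquad
\sum_j\frac{\norm{c_j}^2}{u_j^2}\leq8
\end{equation}
have expectations at most $162$ and $2$. So at least half of the permutations
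satisfy (\ref{order}). The message begins with one of these, chosen uniformly.

\smallskip
{\em Step 2: descent.}
Start from $\hat c=0$, and write $d_j(i)=\inner{c_j-\hat c_j,\xi_i}$ for the
current errors. We run stages $r=s_0,\ldots,r_1$. During stage $r$, as long as
some index $j$ and integer $t\geq0$ satisfy
\begin{equation}\label{viol}
\mu\{i:\abs{d_j(i)}>2^t\eps_ru_j\}>\theta8^{-t}\,,
\end{equation}
we take the first such pair and draw $i$ from $\mu$ conditioned on this set. We
add $\pm2^t\eps_ru_j\xi_i$ to $\hat c_j$, with the sign of $d_j(i)$, and append
the symbol $(j,t,\pm,i)$ to the message. When no such pair remains, we append
the symbol ``stop'' and the stage ends.

Each update lowers the potential $\sum_j\norm{c_j-\hat c_j}^2/u_j^2$ by at
least $4^t\eps_r^2$, so every stage does end. Let $b_r$ be the total decrease
during stage $r$, and put
\[
B_r=\sum_{l=s_0}^r(1+2^lb_l)\,.
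\]
By (\ref{order}) we have $\sum_rb_r\leq8$, and hence
\begin{equation}\label{budget}
B_r\leq9\cdot2^r\,,\qquad\sum_{r=s_0}^{r_1}2^{-r}B_r\leq20\,.
\end{equation}
At the end of stage $r$, let
$z_r(i)=\max_j\abs{d_j(i)}1\{\abs{d_j(i)}>\eps_ru_j\}$. Since (\ref{viol})
then fails for all $j$ and $t$,
\begin{equation}\label{exc}
\mu\{z_r>0\}\leq k\theta\,,\qquad
\int z_r^2\,d\mu\leq k\sum_{t\geq0}4^{t+1}\eps_r^2\,\theta8^{-t}
=8k\theta\eps_r^2\,.
\end{equation}

\smallskip
{\em Step 3: competitors.}
At the end of stage $r$, let $j_r(i)$ be the first index maximizing
\[
\frac{h_{ij}}{\norm{x_i}}+\inner{\hat c_j,\xi_i}-3\eps_ru_j\,,
\]
and let $D_r(i)=\{j_{s_0}(i),\ldots,j_r(i)\}$. These sets are determined by the
message up to the end of stage $r$. Since $\abs{d_j}\leq\eps_ru_j+z_r$, we have
at every point and for every $l$
\begin{equation}\label{comp}
y_l-y_{j_r}\leq4\eps_ru_l-2\eps_ru_{j_r}+2z_r\,.
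\end{equation}
In particular, $j_r(i)$ is a leader whenever $z_r(i)=0$. By (\ref{order}) and
(\ref{exc}),
\begin{equation}\label{trace}
\int\sum_{j\in D_{r_1}(i)}u_j^2\,d\mu(i)\leq648+(J+1)k\theta=649\,.
\end{equation}
Let $f_r(i)=\max_{j\in D_r(i)}y_j(i)$ for $r\leq r_1$, and let $f_{r_1+1}=f$.
For $r<r_1$, inequality (\ref{comp}) gives
\[
0\leq f_{r+1}-f_r\leq4\eps_ru_{j_{r+1}}1\{j_{r+1}\notin D_r\}+2z_r\,.
\]
It also gives $0\leq f-f_{r_1}\leq4\eps_{r_1}+2z_{r_1}$. At each point an index
enters $D_r$ only once. Thus (\ref{exc}) and (\ref{trace}) imply
\begin{equation}\label{jumps}
\sum_{r=s_0}^{r_1}\eps_r^{-2}\norm{f_{r+1}-f_r}^2\leq K\,.
\end{equation}
For $s_0\leq s<r_1$, let $r(s)$ be the largest $r\leq r_1$ with
$B_r\leq9\cdot2^s$. It exists by (\ref{budget}). With the convention
$B_{r_1+1}=2^{r_1}$, the inequality $r(s)\leq r$ implies $2^s\leq B_{r+1}$.
Exchanging sums, and then using the Cauchy--Schwarz inequality, (\ref{jumps})
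and (\ref{budget}), we get
\begin{align}
\sum_s2^{s/2}\norm{f-f_{r(s)}}
&\leq K\sum_{r=s_0}^{r_1}\sqrt{B_{r+1}}\,\norm{f_{r+1}-f_r}\nonumber\\
&\leq K\Big(\sum_{r=s_0}^{r_1}\eps_r^2B_{r+1}\Big)^{1/2}\leq K\sqrt J\,.
\label{first}
\end{align}

\smallskip
{\em Step 4: a second splitting.}
Define operators $S_r$ on $E=\H^k$ by
\[
\inner{S_rv,v}=\int\sum_{j\in D_r(i)}u_j^2\inner{v_j,\xi_i}^2\,d\mu(i)\,.
\]
They increase with $r$, and $\tr S_{r_1}\leq649$ by (\ref{trace}). For
$w\in\H^k$ put
\[
f_{r,w}(i)=\max_{j\in D_r(i)}
\Big(\frac{h_{ij}}{\norm{x_i}}+3u_j\inner{w_j,\xi_i}\Big)\,.
\]
The vector $v=(c_j/(3u_j))_j$ is in the unit ball, by (\ref{order}), and
$\norm{f_r-f_{r,w}}\leq|v-w|_{S_r}$. Let $w(s)$ be a point nearest to $v$ in
the net given by Lemma \ref{le:split}(ii) for $S_{r(s)}$ at level $s$. As there
are only $J$ values of $s$,
\[
\sum_s2^{s/2}\norm{f_{r(s)}-f_{r(s),w(s)}}
\leq\sum_s2^{s/2}e_s(S_{r_1})\leq K\sqrt J\,.
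\]
Let $\delta_s=2\,\mathbb{E}\norm{f-f_{r(s),w(s)}}$, the expectation being over
the message. The last bound and (\ref{first}) give
$\sum_s2^{s/2}\delta_s\leq K\sqrt J$. By Markov's inequality,
$f_{r(s),w(s)}\in B(f,\delta_s)$ with probability at least $1/2$.

\smallskip
{\em Step 5: the measures.}
Consider the following reference law on messages, which does not involve $c$.
The permutation is uniform and the symbols are independent. A symbol is
``stop'' with probability $1/2$, and equals a given $(j,t,\pm,i)$ with
probability $2^{-t}\mu(i)/(8k)$. To sample from $\nu_s$, draw such a message,
draw independently $r\in\{s_0,\ldots,r_1\}$ with probabilities at least
$2^{-(r-s_0+1)}$, draw $w$ uniformly from the net for $S_r$ at level $s$, and
return $f_{r,w}$.

We compare the law of our message with the reference law. The permutation and
each ``stop'' contribute a factor at most $2$ to the likelihood ratio. An
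update in stage $r$ contributes at most
\[
8k\,16^t/\theta\leq\exp(KJ4^t)=\exp(K2^r\cdot4^t\eps_r^2)\,.
\]
So the likelihood ratio up to the end of stage $r$ is at most $\exp(KB_r)$. For
$r=r(s)$ we have $r-s_0+1\leq B_r\leq9\cdot2^s$, and the net has at most
$\exp(K2^s)$ points. Consider the triple formed by $r(s)$, the message up to
the end of stage $r(s)$, and $w(s)$. Each of its values is therefore at most
$\exp(K2^s)$ times more likely than in the sampling of $\nu_s$. It follows that
$\nu_s(B(f,\delta_s))\geq\frac12\exp(-K2^s)$.\qed

\subsection{Examples}
Let $X_1,\ldots,X_n$ lie in the unit ball of $\H$, and let
$R_n(f)=n^{-1}\sum_i\eps_if(X_i)$, where from now on the $\eps_i$ are
independent random signs. Recall that Rademacher averages are at most
$\sqrt{\pi/2}$ times Gaussian ones.

\begin{example}\label{ex:max}
Let $\F_k=\{x\mapsto\max_{j\leq k}\inner{c_j,x}:\norm{c_j}\leq1\}$. Theorem
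\ref{th:main} with $R=\sqrt k$ gives
\[
\ee{\eps}{\sup_{f\in\F_k}R_n(f)}\leq K\sqrt{\frac{k\log(2k)}n}\,.
\]
\end{example}

\begin{example}
For labels $y\in\{1,\ldots,k\}$, consider the multiclass hinge loss
\[
f_c(x,y)=\max_{j\leq k}\,(1\{j\neq y\}+\inner{c_j,x})-\inner{c_y,x}\,.
\]
Then, on any labeled sample,
\[
\ee{\eps}{\sup_{\norm c\leq R}R_n(f_c)}\leq KR\sqrt{\frac{\log(2k)}n}\,.
\]
\end{example}
\begin{proof}
Apply Theorem \ref{th:main} to the first term. The second term is linear in $c$
and contributes at most $R/\sqrt n$.\qed
\end{proof}
The corresponding bound in \cite{ldzk} has $\log^{3/2}(nk)$ in place of
$\log^{1/2}(2k)$.

\section{Generalization Error Bounds}

\subsection{Results}
From now on $\H$ is separable and infinite-dimensional, $P$ is a distribution
on its unit ball, and $P_n$ is the empirical measure of an i.i.d.\ sample
$X_1,\ldots,X_n$. We first state that Example \ref{ex:max} is sharp.

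\begin{theorem}\label{th:rad}
For every sufficiently large $k$ there is a distribution $P$ on the unit sphere
such that, for all $n$,
\[
\e{\sup_{f\in\F_k}R_n(f)}\geq
\frac1K\min\Big(1,\sqrt{\frac{k\log k}n}\Big)\,.
\]
This remains true if all the $c_j$ are required to have norm one.
\end{theorem}

The $k$-means loss of the centers $c=(c_1,\ldots,c_k)$ is
$\ell_c(x)=\min_j\norm{x-c_j}^2$.
\begin{corollary}\label{co:unif}
For all $P$, $k$ and $n$,
\[
\e{\sup_{\max_j\norm{c_j}\leq1}\abs{P\ell_c-P_n\ell_c}}
\leq K\sqrt{\frac{k\log(2k)}n}\,.
\]
For large $k$ and $n\geq k\log k$, the reverse inequality holds for some $P$,
with another constant.
\end{corollary}
\begin{proof}
In $\H\oplus\R$ we have
\[
\ell_c(x)=\norm x^2-\max_j\inner{(2c_j,-\norm{c_j}^2),(x,1)}\,.
\]
The first term contributes at most $n^{-1/2}$. The maxima form a class that
contains $0$, so it suffices to bound their two one-sided deviations. This is
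done by symmetrization and Theorem \ref{th:main}, with $R^2=5k$ and $T\leq2n$.
For the converse, $\ell_c(x)=2-2\max_j\inner{c_j,x}$ for unit vectors. We apply
Theorem \ref{th:rad} and the desymmetrization inequality
$\e{\sup R_n(f)}\leq2\,\e{\sup\abs{Pf-P_nf}}+n^{-1/2}$, valid for functions
bounded by one.\qed
\end{proof}

Define the minimax excess risk
\[
\mathcal E(k,n)\bydef\inf_{\hat c}\sup_P
\Big(\e{P\ell_{\hat c}}-\inf_cP\ell_c\Big)\,,
\]
where $\hat c$ ranges over all rules, possibly randomized, that choose $k$
centers on the basis of the sample. Corollary \ref{co:unif} recovers the bound
$\mathcal E(k,n)\leq K\sqrt{k\log(2k)/n}$ of \cite{cls}. Its lower bound does
not carry over to $\mathcal E(k,n)$, since the centers with large deviations
may be far from optimal. This needs a different construction.

\begin{theorem}\label{th:minimax}
For every sufficiently large $k$ and all $n$,
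\[
\mathcal E(k,n)\geq\frac1K
\min\Big(1,\sqrt{\frac{k\log k}{n\log\log k}}\Big)\,.
\]
\end{theorem}
In particular, $\mathcal E(k,n)$ is not $O(\sqrt{k/n})$. We do not know whether
the factor $\log\log k$ can be removed. Theorem \ref{th:minimax} is proved in
Section \ref{sec:minimax}.

\subsection{Additional Proofs}\label{sec:add}
Both lower bounds use a packing lemma, which we prove by R\"odl's nibble method
\cite{rodl}. A {\em $(Q,\Delta)$-system} is a finite set of points with a
family of $Q$-element subsets, called lines, such that each point lies on
exactly $\Delta$ lines and two distinct points lie on at most one.

\begin{lemma}\label{le:pack}
Consider a $(Q,\Delta)$-system with $\Delta\geq2^{16Q}$ and with
$N\leq2^{Q^2}$ points. Give the points independent uniform signs. With
probability tending to one as $Q\to\infty$, uniformly over such systems, there
are at least $N/(90Q)$ disjoint lines all of whose points are positive.
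\end{lemma}
\begin{proof}
Call a set $V$ $(D,\eta)$-regular if each of its points lies on $(1\pm\eta)D$
lines contained in $V$. Let $V_0$ be the set of positive points. Given that a
point is positive, its degree in $V_0$ is binomial with mean
$D_0=\Delta2^{1-Q}\geq2^{15Q}$. By Chernoff's bound, with probability tending
to one $V_0$ is $(D_0,2^{-4Q})$-regular and $|V_0|\geq N/3$. Fix such a $V_0$.

Suppose that $V$ is $(D,\eta)$-regular, with $D\geq2^{14Q}$ and
$2^{-4Q}\leq\eta\leq2^{-3Q}$. Activate the lines contained in $V$
independently, with probability $p=1/(10QD)$, and let $V'$ be the set of points
of $V$ on no active line. Put $\zeta=(1-p)^{(Q-1)D}\in[0.9,1]$.

For $x\in V$, let $Y_x$ count the lines in $V$ through $x$ that meet no active
line avoiding $x$. If $x\in V'$, this is its degree in $V'$. A line in $V$
through $x$ meets $(1\pm2\eta)(Q-1)D$ lines in $V$ that avoid $x$. Hence
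\[
\e{Y_x}=(1\pm\eta)D\,\zeta^{1\pm2\eta}=(1\pm3\eta/2)\zeta D\,.
\]
The variable $Y_x$ depends on at most $4QD^2$ activations, and each changes it
by at most $Q$. A function of $m$ independent Bernoulli($p$) variables with
differences bounded by $Q$ deviates from its mean by $t$ or more with
probability at most $2\exp(-t^2/(2mpQ^2+2Qt/3))$ (see \cite{war}). Thus
\[
\mathbb P\big(\abs{Y_x-\e{Y_x}}\geq\eta D/3\big)
\leq2\exp(-\eta^2D/(9Q^2))\,.
\]
Since $\eta^2D\geq2^{6Q}$, for large $Q$ the set $V'$ is
$(\zeta D,2\eta)$-regular except with probability $2^{-Q}$.

Let $I$ be the number of points on active lines that meet no other active line,
and let $M=|V\setminus V'|$. Then
\[
\e I\geq\frac{|V|}{10Q}(1-\eta)\Big(1-\frac{1+\eta}{10}\Big)\,,\qquad
\e M\leq\frac{|V|}{10Q}(1+\eta)\,.
\]
So $\e{I-M/2}\geq0.038|V|/Q$. As $I\leq|V|$, there is an outcome in which $V'$
is $(\zeta D,2\eta)$-regular and $I\geq M/2+|V|/(30Q)$.

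Repeat this $Q$ times, starting from $V_0$ and ending with a set $V_Q$. The
conditions on $D$ and $\eta$ hold throughout. The isolated active lines of all
the rounds are disjoint, and they cover at least
\[
\frac{|V_0|-|V_Q|}2+\frac{|V_Q|}{30}\geq\frac N{90}
\]
points.\qed
\end{proof}

We also use the following facts on algebraic curves. Let $q=2^{16}$. For every
$Q$ that is a power of $256$, the tower of Garcia and Stichtenoth \cite{gs}
contains a curve over $\FF_q$ of genus at most $Q$ with at least $255Q$
rational points. We fix a set $\Omega$ of $64Q$ of these points. For a divisor
$G$ of non-negative degree, the Riemann--Roch space $L(G)$ satisfies
\[
\deg G+1-Q\leq\dim L(G)\leq\deg G+1\,.
\]
Every divisor class contains a divisor $G$ whose support avoids $\Omega$, and a
nonzero element of $L(G)$ then has at most $\deg G$ zeros in $\Omega$. The
number of classes of a given degree is at most
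$(1+\sqrt q)^{2Q}\leq2^{17Q}$. See \cite{sti} for these facts.

\medskip
\noindent{\em Proof of Theorem \ref{th:rad}.}
We use Elekes's grid of points and lines \cite{ele}, over the function field of
the curve. Let $Q$ be the largest power of $256$ with $2^{80Q}\leq k$, so that
$Q\geq(\log k)/K$. Take $G$ of degree $2Q$ avoiding $\Omega$, and a set
$U\subset L(G)$ with $Q$ elements. The points are the pairs
$(a,b)\in U\times L(2G)$, and the lines are the sets
\[
\{(a,\alpha a+\beta):a\in U\}\,,\qquad\alpha\in L(G)\,,\ \beta\in L(2G)\,.
\]
This is a $(Q,\Delta)$-system with $\Delta=|L(G)|\geq2^{16Q}$. Using
orthonormal vectors indexed by $\Omega\times\FF_q^2$, represent the point
$(a,b)$ and the line $(\alpha,\beta)$ by the unit vectors
\[
\phi_{a,b}=\frac1{\sqrt{|\Omega|}}\sum_{\omega\in\Omega}
e_{\omega,a(\omega),b(\omega)}\,,\qquad
c_{\alpha,\beta}=\frac1{\sqrt{q|\Omega|}}\sum_{\omega\in\Omega}
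\sum_{t\in\FF_q}e_{\omega,t,\alpha(\omega)t+\beta(\omega)}\,.
\]
Their inner product is $q^{-1/2}$ times the fraction of $\Omega$ on which
$b-\alpha a-\beta\in L(2G)$ vanishes. This fraction is $1$ if the point is on
the line, and at most $1/16$ otherwise.

Since $|L(2G)|\leq k$, we can take orthogonal copies of this system so that the
total number $N$ of points lies in $[kQ/2,kQ]$. Let $e,e'$ be two further
orthonormal vectors, and let $P$ be uniform on the $N$ vectors
$(\phi+e)/\sqrt2$. Put
\[
\eta=(2q)^{-1/2}\,,\qquad
c_0=(4q)^{-1/2}e+(1-1/(4q))^{1/2}e'\,.
\]
The inner product of $c_0$ with every point is $\eta/2$. If $A$ is a union of
at most $k-1$ lines, their vectors together with $c_0$ define a function in
$\F_k$ that equals $\frac\eta2(1+1_A)$ on the support of $P$.

Let $Z_x=\sum_{i:X_i=x}\eps_i$. The signs of the $Z_x$, chosen at random when
$Z_x=0$, are independent and uniform, and they are independent of $(|Z_x|)_x$.
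By Lemma \ref{le:pack}, with probability at least $1/2$ there are
$\lceil N/(90Q)\rceil\leq k-1$ disjoint positive lines. Let $A$ be their union,
chosen as a function of the signs, and let $A=\emptyset$ if there are no such
lines. Then
\[
\e{\sup_{f\in\F_k}R_n(f)}\geq\frac\eta{2n}\,\e{\sum_{x\in A}|Z_x|}
\geq\frac{\eta N}{360\,n}\,\e{|Z_x|}\,.
\]
With $m=n/N$ we have $\e{Z_x^2}=m$ and $\e{Z_x^4}\leq m+3m^2$. H\"older's
inequality gives $\e{|Z_x|}\geq\frac12\min(m,\sqrt m)$, and the theorem follows
because $N\geq k(\log k)/K$.\qed

\section{Minimax Risk of Clustering}\label{sec:minimax}
We construct a finite set with a large number of exactly optimal clusterings.
Each consists of disjoint lines and some fixed groups. After a small random
change of the weights, one of these clusterings has all its lines on the
heavier points, but the sample is too small to find it.

\subsection{Codes With Many Short Words}
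The first paragraph of the next proof is the argument of Ashikhmin, Barg and
Vl\u adu\c t \cite{abv}. The rest removes large sets of mutually close words.

\begin{lemma}\label{le:code}
There are absolute constants $\gamma\in(0,1/2)$ and $\omega_0\geq3$ with the
following property. For every sufficiently large power $Q$ of $256$ there is a
binary linear code $\C$ of length $m=2^{22}Q$, dimension at most $528Q$ and
minimum distance $d=m/4$, such that
\begin{enumerate}
\item at least $2^{16Q}$ words have weight exactly $d$;
\item no $\omega_0$ distinct words are pairwise within distance $(1+\gamma)d$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at least $2^{57Q}$ subsets $Z\subset\Omega$ of size $32Q$. Viewed as
divisors, at least $2^{40Q}$ of them are equivalent to a single divisor $G$
avoiding $\Omega$. Each of these is the zero set in $\Omega$ of an element of
$L(G)$, and no nonzero element has more zeros there. Evaluate $L(G)$ on
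$\Omega$, and replace each value $z$ by the binary word
$(\mathrm{Tr}(\alpha z))_{\alpha\in\FF_q}$, which has weight $q/2$ for
$z\neq0$. We obtain a code $\C_0$ with the stated length, dimension bound and
distance, and with at least $2^{40Q}$ words of weight $d$.

Let $t=1/\gamma$ be an integer. Regard words as vectors of $\R^m$, so that
Hamming distance is squared Euclidean distance. Let $v_1,\ldots,v_t$ be
distinct words with mean $z$. A word $y$ within Hamming distance $(1+\gamma)d$
of all of them satisfies
\[
\norm{y-z}^2=\frac1t\sum_a\norm{y-v_a}^2
-\frac1{2t^2}\sum_{a,b}\norm{v_a-v_b}^2\leq(1+3\gamma)\frac d2\,.
\]
By the same identity, the mean squared distance of $M$ distinct words to any
vector is at least $(1-1/M)d/2$. So a ball of squared radius $(1-\gamma)d/2$
contains at most $t$ words. By Rogers's theorem \cite{rog}, a ball of radius
$\rho>1$ in $\R^m$, $m\geq9$, can be covered by $Km^{5/2}\rho^m$ unit balls.
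The number of such words $y$ is thus at most
\[
Ktm^{5/2}\Big(\frac{1+3\gamma}{1-\gamma}\Big)^{m/2}\leq2^{10Q}\,,
\]
if $\gamma$ is a small enough constant and $Q$ is large. Put $j=528t$. The
number of $j$-tuples of distinct words pairwise within distance $(1+\gamma)d$
is then at most $2^{528Qt}2^{10Qj}=2^{11Qj}$.

Let $\C$ be the kernel of a uniformly random linear map
$\C_0\to\FF_2^{20Q}$. A linearly independent $j$-tuple lies in $\C$ with
probability $2^{-20Qj}$. So, with probability tending to one, $\C$ contains no
linearly independent tuple of the above kind. Any $2^j$ distinct words include
$j$ independent ones, which gives property 2 with $\omega_0=2^j$. Distinct
nonzero words belong to $\C$ pairwise independently, so Chebyshev's inequality
gives property 1 with probability tending to one.\qed
\end{proof}

Let $w=\log_2Q$, and let $\X$ be the set of binary $w\times m$ matrices whose
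rows lie in $\C$. A {\em line} is a set $\{x+uv^\top:u\in\FF_2^w\}$ with
$x\in\X$ and $0\neq v\in\C$. It is {\em short} if $v$ has weight $d$. Two
points lie on at most one line, and the short lines form a $(Q,\Delta)$-system
with $\Delta\geq2^{16Q}$.

Let $\kappa(x,y)$ be the fraction of columns in which $x$ and $y$ agree. This
kernel is positive semidefinite, being an average of equality kernels. For
$x\neq y$ we have $\kappa(x,y)\leq3/4$, with equality on short lines. Call two
distinct points {\em close} if $\kappa(x,y)\geq(3-\gamma)/4$, and {\em far}
otherwise.

\begin{lemma}\label{le:far}
For large $Q$, every set $A\subset\X$ of size $s>Q$ contains at least
$s(s-Q)/(2\omega_0^2)$ ordered far pairs.
\end{lemma}
\begin{proof}
A two-dimensional subcode has support of size at least $3d/2$, because each
coordinate of the support is nonzero in exactly two of its three nonzero words.
Hence the difference of two close points has rank one. Moreover, for nonzero
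vectors, $uv^\top+u'v'^\top$ has rank at most one only if $u=u'$ or $v=v'$.

This has two consequences. First, translate a set of pairwise close points so
that it contains $0$. Its nonzero elements $uv^\top$ then all have the same
$v$, or all have the same $u$. So the set lies on a line or, by Lemma
\ref{le:code}, has fewer than $\omega_0$ points. Second, a point $y$ outside a
line of direction $v$ is close to at most two points of that line. Indeed, if
$y$ is close to a point $x$ of the line, then $y=x+u'v'^\top$ with $v'\neq v$,
and the only other candidate is $x+u'v^\top$.

If some line contains $t\geq s/2$ points of $A$, there are at least
$2(t-2)(s-t)\geq s(s-Q)/2$ ordered far pairs. Otherwise, draw $\omega_0$
independent uniform points of $A$. If they are distinct and pairwise close, the
third is on the line through the first two, so this has probability at most
$1/2$. By the union bound, two independent points are equal or far with
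probability at least $\omega_0^{-2}$. They are equal with probability
$1/s\leq1/(2\omega_0^2)$.\qed
\end{proof}

\subsection{Application to $k$-Means}
Given a large $k$, let $Q$ be the largest power of $256$ with
$Q^{528Q}\leq\sqrt k$. Then $Q$ is of order $\log k/\log\log k$, and
$|\X|\leq\sqrt k$. Choose a multiple $M$ of $|\X|$ such that
\[
k/200\leq k-M\leq k/100\,.
\]
Take $MQ/|\X|$ disjoint copies of $\X$, and call their $N=MQ$ points
{\em ordinary}. Divide them into $M$ {\em groups}, each made of $Q$ points from
different copies. For each ordinary point $x$, add a new {\em private} point
$x'$ to its group. Extend $\kappa$ to all $2N$ points by $\kappa(x',x')=1$, and
by zero on distinct points that are not in a common copy. Put
\[
\tau=\frac\gamma{8\omega_0^2}\,,\qquad\beta=\frac34-\tau\,.
\]
We realize the $2N$ points as vectors of $\H$ with inner products
\[
\inner{x,y}=\kappa(x,y)+\beta\,1\{x,y\mbox{ are in the same group}\}\,.
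\]
Their squared norms are $1+\beta\leq2$. Rescaling them into the unit ball only
changes the constant in Theorem \ref{th:minimax}.

The {\em cost} of a nonempty set $A$ is the sum of the squared distances of its
points to their mean. Expanding the squares shows that it equals
\begin{equation}\label{cost}
|A|-1-\frac{E(A)}{|A|}\,,\qquad\mbox{where}\quad
E(A)=\sum_{x,y\in A,\ x\neq y}(\inner{x,y}-\beta)\,.
\end{equation}
Given $k-M$ disjoint short lines, we form a partition into $k$ sets from these
lines and from what remains of each group. Call such a partition
{\em standard}.

\begin{lemma}\label{le:opt}
Every standard partition has the smallest total cost among all partitions into
at most $k$ sets.
\end{lemma}
\begin{proof}
We claim that a set $A$ with $s$ points, of which $p$ are private, satisfies
\begin{equation}\label{cert}
E(A)/s\leq\tau(Q-1)(1-p/Q)\,.
\end{equation}
Let $s_1,s_2,\ldots$ be the sizes of the nonempty intersections of $A$ with the
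copies, and put $m_j=s_j(\min(s_j,Q)-1)$. Then $m_j\leq(Q-1)s_j$ and
$m_j\leq Q(s_j-1)$.

Inside a copy, every pair contributes at most $\tau$ to $E(A)$, and every far
pair at most $\tau-\gamma/4$. By Lemma \ref{le:far}, copy $j$ contributes at
most
\[
\tau s_j(s_j-1)-\tau s_j(s_j-Q)_+=\tau m_j\,.
\]
Any other pair contributes $0$ if it lies within a group, and
$-\beta\leq-\tau$ if it does not. Among the ordered pairs of the last kind, at
least $p\sum_j(s_j-1)\geq(p/Q)\sum_jm_j$ have a private first point and an
ordinary second point. At least $s(p-Q)_+$ others have a private second point.
Therefore
\[
E(A)/\tau\leq(1-p/Q)\sum_jm_j-s(p-Q)_+\,.
\]
For $p\leq Q$, this gives (\ref{cert}) because $\sum_jm_j\leq(Q-1)s$. For
$p>Q$, the right-hand side is at most $-s(p-Q)$, which gives (\ref{cert}) too.

There are $MQ$ private points. By (\ref{cost}) and (\ref{cert}), every
partition into at most $k$ sets costs at least
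\[
2N-k-\tau(Q-1)(k-M)\,.
\]
A short line has $E(A)/|A|=\tau(Q-1)$, and a subset of a group has $E(A)=0$. So
standard partitions attain this value.\qed
\end{proof}

\noindent{\em Proof of Theorem \ref{th:minimax}.}
We use Assouad's method. Give the ordinary points independent uniform signs
$\sigma_x$, and for $0<\alpha\leq1/2$ define
\[
P_\sigma(x)=\frac{1+\alpha\sigma_x}{2N}\,,\qquad
P_\sigma(x')=\frac{1-\alpha\sigma_x}{2N}\,.
\]
Let $P_0$ be the uniform distribution on the $2N$ points. Let $L_\sigma$ and
$L_0$ be the optimal $k$-means risks under $P_\sigma$ and $P_0$.

We have $N\leq2^{Q^2}$ and $N/(90Q)=M/90\geq k-M$. By Lemma \ref{le:pack}, with
probability tending to one there is a standard partition whose lines are all
positive. Use the means of its sets as centers, and charge each point its
squared distance to the mean of its own set. By Lemma \ref{le:opt}, the average
charge under $P_0$ is $L_0$.

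All the sets are regular simplices. A point on a line is charged
$(1-\tau)(1-1/Q)$. A point in the remainder of a group is charged $1-1/s$,
where $s\geq Q$ is the size of that remainder. So $x$ and $x'$ have the same
charge if $x$ is on no line, and otherwise the charge of $x$ is smaller by at
least $\tau/2$. It follows that
\[
L_\sigma\leq L_0-\frac\alpha{2N}\,(k-M)Q\,\frac\tau2
\leq L_0-\frac{\alpha\tau}{800}\,.
\]
For the remaining $\sigma$, any standard partition gives
$L_\sigma\leq L_0+\alpha$. Hence, for large $k$,
\begin{equation}\label{oracle}
\e{L_\sigma}\leq L_0-\alpha\tau/1000\,.
\end{equation}

Now let $\hat c$ be any rule, based on a sample $X$ of size $n$ from
$P_\sigma$. Projecting the centers on the ball of radius $\sqrt2$ does not
increase the risk, so we may assume $0\leq\ell_{\hat c}\leq8$. Since
\[
P_\sigma\ell_{\hat c}=P_0\ell_{\hat c}+\frac\alpha{2N}
\sum_x\sigma_x\big(\ell_{\hat c}(x)-\ell_{\hat c}(x')\big)
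\]
and $P_0\ell_{\hat c}\geq L_0$, we get
\[
\e{P_\sigma\ell_{\hat c}}\geq L_0-\frac{4\alpha}N
\sum_x\mathbb E\,\big|\e{\sigma_x\mid X}\big|\,.
\]
Each term of the sum is the total variation distance between the laws of $X$
given $\sigma_x=1$ and given $\sigma_x=-1$. Changing one sign of $\sigma$ gives
a Kullback--Leibler divergence of
$\frac\alpha N\log\frac{1+\alpha}{1-\alpha}\leq3\alpha^2/N$ per observation. By
convexity and Pinsker's inequality, each term is at most $2\alpha\sqrt{n/N}$.

Choose $\alpha=10^{-5}\tau\min(1,\sqrt{N/n})$. Together with (\ref{oracle}),
this gives
\[
\e{P_\sigma\ell_{\hat c}-L_\sigma}\geq
\frac{\alpha\tau}{1000}-8\alpha^2\sqrt{\frac nN}\geq\frac{\alpha\tau}{2000}\,.
\]
The same bound therefore holds for some fixed $\sigma$. Since $\tau$ is an
absolute constant and $N=MQ\geq k\log k/(K\log\log k)$, the theorem follows.\qed

\end{document}
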